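\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}

\title{Asymptotic dimension and partial actions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a uniformly locally finite metric space has asymptotic dimension at most $n$ if and only if its coarse structure is induced by a partial action, with locally finite stabilizers, of a (locally finite)-by-$\Z^n$ group. In particular, every graph of bounded degree and finite asymptotic dimension is a Lipschitz retract of a Schreier graph of a finitely generated amenable group.

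The stabilizers cannot be taken to be finite, even if the group is arbitrary. We construct a graph of asymptotic dimension one and subexponential growth which admits no injective Lipschitz map into a group. Thus a question of Buss and Kranz has a negative answer already for spaces with property A.
\end{abstract}

\section{Introduction}

Many \'etale groupoids and $\mathrm{C}^*$-algebras can be described by partial actions of groups (see \cite{exel}). The group can often be chosen to be amenable even when the object being described is paradoxical. For instance, Hopenwasser (\cite{hop}) gave such a description of the Cuntz algebras.

Exel asked whether every Hausdorff \'etale groupoid comes from a partial action of a group. Buss and Kranz (\cite{bk}) answered this in the negative. They also proved that the coarse groupoid of a uniformly locally finite space comes from a partial action if and only if the space admits an injective coarse map into a group, and they left open whether every uniformly locally finite \emph{metric} space admits such a map.

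The connected subgraphs of a Cayley graph are only exponentially many in each size. This fact was exploited by Bonnet, Geniet, Tessera and Thomass\'e in \cite{bgtt}; see also the work of Tucker-Drob (\cite{td}) on obstructions to coarse universality. Counting of this kind rules out a graph which contains all finite cubic graphs. Such a graph contains expanders, so this leaves the case of spaces with Yu's property A. These are the spaces whose coarse groupoid is amenable (\cite{sty}), and they are the only ones which could come from an amenable group.

Some spaces with property A are known to embed coarsely into amenable groups. Graphs of polynomial growth embed into free abelian groups, by work of Krauthgamer and Lee (\cite{kl}) and Bernshteyn and Yu (\cite{by}). Hyperbolic groups embed into finite products of binary trees, by a theorem of Buyalo, Dranishnikov and Schroeder (\cite{bds}), and hence into products of lamplighter groups. Dranishnikov (\cite{dran}) embedded every space of bounded geometry and finite asymptotic dimension into a finite product of locally finite trees, but those trees may have unbounded degree.

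In this paper we settle the problem for spaces of finite asymptotic dimension. All of them come from partial actions of amenable groups, provided that infinite stabilizers are allowed, and this proviso cannot be removed.

In Section \ref{light}, we explain what it means for a partial action to induce a coarse structure, and we describe asymptotic dimension in terms of maps into $\Z^n$ (Lemma \ref{lightmap}).

In Section \ref{realize}, we prove that $\asdim X\leq n$ if and only if the coarse structure of $X$ is induced by a partial action, with locally finite stabilizers, of a group $N\rtimes\Z^n$ with $N$ locally finite (Theorem \ref{main}). These groups are elementary amenable of Hirsch length $n$, so the theorem is a converse to the familiar bound of asymptotic dimension by Hirsch length (see \cite{ds}). The construction also applies to some groups of infinite asymptotic dimension (Proposition \ref{ext}).

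In Section \ref{stab}, we construct a graph of degree at most $3$, asymptotic dimension $1$ and growth at most $\exp(2\sqrt{r\log r})$ whose coarse structure is not induced by any partial action with finite stabilizers (Theorem \ref{counter}). In particular, it does not embed coarsely into any group. We are not aware of an earlier example with property A.

Our results fall short of two natural statements. We do not know whether every space with property A comes from a partial action of an amenable group when stabilizers are allowed. Nor do we know whether every exact \emph{group} embeds coarsely into an amenable group.

\section{Partial actions and coarse structures}\label{light}

All metric spaces below are non-empty and \emph{uniformly locally finite}, which means that for each $r$ the balls of radius $r$ have uniformly bounded cardinality. Connected graphs of bounded degree carry their path metric. On $\mathbb{R}^n$ and $\Z^n$ we use the supremum norm.

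\begin{defi}
A \emph{partial action} $\theta$ of a group $\Gamma$ on a set $X$ is a family of bijections $\theta_g\colon D_{g^{-1}}\to D_g$, $g\in\Gamma$, between subsets of $X$, such that $\theta_e=\mathrm{Id}_X$ and $\theta_{gh}$ extends $\theta_g\circ\theta_h$ for all $g,h\in\Gamma$. The \emph{stabilizer} of $x\in X$ is the subgroup
$$\Stab(x):=\{g\in\Gamma: x\in D_{g^{-1}}\text{ and }\theta_g(x)=x\}.$$
\end{defi}

Whenever we write $\theta_g(x)=y$, it is understood that $x\in D_{g^{-1}}$. In that case $\Stab(y)=g\Stab(x)g^{-1}$. If $\Gamma$ acts on a set $Y$ and $X\subset Y$, then the action restricts to a partial action on $X$ with $D_g:=X\cap gX$.

\begin{defi}\label{induce}
A partial action $\theta$ of $\Gamma$ on a metric space $X$ \emph{induces the coarse structure} of $X$ if:
\begin{description}
\item{(a)} for every $g\in\Gamma$, the function $x\mapsto d(x,\theta_g(x))$ is bounded on $D_{g^{-1}}$;
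\item{(b)} for every $r>0$, there is a finite set $F\subset\Gamma$ such that, whenever $d(x,y)\leq r$, one has $y=\theta_g(x)$ for some $g\in F$.
\end{description}
\end{defi}

If $X$ is a connected graph, it is enough to check (b) for $r=1$, since one can then take products of elements of $F$.

\begin{example}
Give a countable group $\Gamma$ a proper right-invariant metric, and let $X\subset\Gamma$. The restriction to $X$ of the left translation action has trivial stabilizers and induces the coarse structure of $X$. Conversely, suppose that $\theta$ has trivial stabilizers and induces the coarse structure of a space $X$, and fix $o\in X$. Then $\theta_g(o)\mapsto g$ is an injective coarse embedding of $X$ into $\Gamma$.
\end{example}

The \emph{uniform Roe algebra} $\mathrm{C}^*_u(X)$ is the norm closure of the algebra of bounded operators of finite propagation on $\ell^2(X)$. The following observation explains the role of property A.

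\begin{prop}\label{roe}
If a partial action of $\Gamma$ induces the coarse structure of $X$, then $\mathrm{C}^*_u(X)$ is a quotient of the partial crossed product $\ell^\infty(X)\rtimes\Gamma$. If, moreover, $\Gamma$ is amenable, then $X$ has property A.
\end{prop}
\begin{proof}
Let $v_g$ be the partial isometry which sends $\delta_x$ to $\delta_{\theta_g(x)}$ for $x\in D_{g^{-1}}$ and annihilates the other basis vectors. Together with the multiplication operators, the $v_g$ form a covariant representation. They have finite propagation by (a). By (b), every operator of finite propagation is a finite sum $\sum_g f_gv_g$ with $f_g\in\ell^\infty(X)$. This proves the first assertion.

If $\Gamma$ is amenable, then $\ell^\infty(X)\rtimes\Gamma$ is nuclear (\cite[Proposition 25.10]{exel}), hence so is its quotient $\mathrm{C}^*_u(X)$. By \cite{sty}, nuclearity of $\mathrm{C}^*_u(X)$ is equivalent to property A.
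\end{proof}

An \emph{$r$-path} in $X$ is a finite sequence $x_0,\dots,x_m$ with $d(x_{i-1},x_i)\leq r$ for all $i$. We have $\asdim X\leq n$ if, for every $r>0$, the space $X$ is the union of subsets $U_0,\dots,U_n$ such that the $r$-paths contained in a single $U_i$ have uniformly bounded diameter. Recall that $\asdim\Z^n=n$ and that finite asymptotic dimension implies property A (see \cite{bd}).

\begin{defi}
A map $h\colon X\to\Z^n$ is \emph{controlled} if, for every $r>0$, the set $\{h(y)-h(x):d(x,y)\leq r\}$ is finite. It is \emph{light} if, for every $k\geq1$, there is $D$ such that every $k$-path $x_0,\dots,x_m$ with $\|h(x_i)-h(x_0)\|\leq k$ for all $i$ satisfies $d(x_0,x_m)\leq D$.
\end{defi}

Maps of this kind are called coarsely light by Dydak and Weighill (\cite{dw}). We construct them by the standard device of adding slowly varying functions at widely separated scales.

\begin{lem}\label{onescale}
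Suppose that $\asdim X\leq n$, and let $\delta:=(n+1)^{-2}$. For all $\varepsilon,r>0$, there exist an $\varepsilon$-Lipschitz map $\varphi\colon X\to[0,1]^n$ and $D>0$ such that every $r$-path $x_0,\dots,x_m$ with $\|\varphi(x_k)-\varphi(x_0)\|<\delta$ for all $k$ satisfies $d(x_0,x_m)\leq D$.
\end{lem}
\begin{proof}
Take $R\geq\max\{r,(n+2)/\varepsilon\}$. Write $X=U_0\cup\dots\cup U_n$, where every $3R$-path in a single $U_i$ has diameter at most $D_0$. Put
$$f_i(x):=\max\Big\{0,1-\frac{d(x,U_i)}{R}\Big\},\qquad p_i:=\frac{f_i}{f_0+\dots+f_n},$$
with $f_i:=0$ if $U_i$ is empty. Each $f_i$ is $\frac1R$-Lipschitz and the denominator is at least $1$, so each $p_i$ is $\frac{n+2}{R}$-Lipschitz. Let $\varphi:=(p_1,\dots,p_n)$.

Consider a path as in the statement, and choose $i$ with $p_i(x_0)\geq\frac1{n+1}$. Since $p_0=1-p_1-\dots-p_n$, we have $|p_i(x_k)-p_i(x_0)|<\frac{1}{n+1}$ for all $k$, whether or not $i=0$. Hence $p_i(x_k)>0$, so there is $y_k\in U_i$ with $d(x_k,y_k)<R$. The points $y_k$ form a $3R$-path in $U_i$. Therefore $d(x_0,x_m)\leq D_0+2R$.
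\end{proof}

\begin{lem}\label{lightmap}
We have $\asdim X\leq n$ if and only if there is a light controlled map $h\colon X\to\Z^n$.
\end{lem}
\begin{proof}
Suppose that $h$ exists, and let $r>0$. There is $r'$ such that $h$ sends $r$-paths to $r'$-paths. Cover $\Z^n$ by sets $V_0,\dots,V_n$ in each of which the $r'$-paths have uniformly bounded diameter. Since $h$ is light, the $r$-paths in each $h^{-1}(V_i)$ have uniformly bounded diameter.

Now suppose that $\asdim X\leq n$. We choose numbers $c_k,D_k>0$ and maps $\varphi_k$ by induction on $k\geq1$. Put $a_k:=c_1+\dots+c_{k-1}$, and take $c_k$ with
\begin{equation}\label{ck}
c_k\delta>a_k+k+2.
\end{equation}
Let $E_k$ be the maximum of $1$ and the numbers $D_j+j$ with $j<k$. Let $\varphi_k$ and $D_k$ be given by Lemma \ref{onescale} for $r=k$ and $\varepsilon=2^{-k}/(c_kE_k)$.

Fix $o\in X$ and define
$$H(x):=\sum_{k\geq1}c_k\big(\varphi_k(x)-\varphi_k(o)\big).$$
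The $k$-th term is $2^{-k}$-Lipschitz and vanishes at $o$. Thus the series converges and $H$ is $1$-Lipschitz. Let $h$ be obtained from $H$ by taking the integer part of each coordinate. Then $h$ is controlled.

Let $x_0,\dots,x_m$ be a $k$-path with $\|h(x_j)-h(x_0)\|\leq k$ for all $j$. We claim that it stays within distance $D_k$ of $x_0$. Otherwise, let $i$ be the first index with $d(x_0,x_i)>D_k$. For $j\leq i$ we have $d(x_0,x_j)\leq D_k+k$. Between $x_0$ and $x_j$, the function $H$ changes by at most $k+1$, the terms of index less than $k$ change by at most $a_k$ in total, and the term of index $l>k$ changes by at most $2^{-l}$. Hence
$$c_k\|\varphi_k(x_j)-\varphi_k(x_0)\|\leq a_k+k+2.$$
By \eqref{ck} and Lemma \ref{onescale}, we get $d(x_0,x_i)\leq D_k$, a contradiction. Thus $h$ is light.
\end{proof}

\section{Realization by amenable groups}\label{realize}

We now turn a light map into a group. The group will act on $X\times\Z^n$, and it will be able to move the first coordinate $x$ only when the second one is close to $h(x)$. Spreading generators along a translation in this way goes back to the embedding theorems of B.~H.~Neumann and H.~Neumann (\cite{nn}) and P.~Hall (\cite{hall}). Here the position at which a generator acts depends on the point being moved.

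Let $h\colon X\to\Z^n$ be a controlled map, and put $Y:=X\times\Z^n$. For $v\in\Z^n$, let
$$t_v(x,z):=(x,z+v).$$
Let $\tau$ be an involution of $X$ of \emph{bounded displacement}, that is, with $\sup_x d(x,\tau x)<\infty$. Denote by $\ell_\tau(x)$ the smaller of $h(x)$ and $h(\tau x)$ in the lexicographic order. For $v\in\Z^n$, define
\begin{equation}\label{sigma}
\sigma_{\tau,v}(x,z):=\begin{cases}(\tau x,z)&\text{if }z=\ell_\tau(x)+v,\\(x,z)&\text{otherwise.}\end{cases}
\end{equation}
Since $\ell_\tau(\tau x)=\ell_\tau(x)$, this is an involution of $Y$. Writing $\sigma_\tau:=\sigma_{\tau,0}$, we have
\begin{equation}\label{conj}
\sigma_{\tau,v}=t_v\sigma_\tau t_{-v}.
\end{equation}

\begin{lem}\label{finite}
Suppose that $h$ is light, and let $\Sigma$ be a finite set of permutations of the form \eqref{sigma}. Then every orbit of $\langle\Sigma\rangle$ has the form $\Omega\times\{z\}$, where the sets $\Omega\subset X$ have uniformly bounded diameter. Moreover, $\langle\Sigma\rangle$ is finite.
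\end{lem}
\begin{proof}
Since $\Sigma$ is finite and $h$ is controlled, there is $k$ with the following property: if an element of $\Sigma$ sends $(x,z)$ to $(x',z)$ and $x'\neq x$, then
$$d(x,x')\leq k,\qquad\|h(x)-z\|\leq k,\qquad\|h(x')-z\|\leq k.$$
Hence any two points of $\Omega$ are joined by a $k$-path along which $h$ varies by at most $2k$. The first assertion follows from lightness.

By uniform local finiteness, the orbits have cardinality at most some number $b$. Thus the homomorphisms from $\langle\Sigma\rangle$ to $\Sym(b)$ separate its elements. There are only finitely many of them, because $\Sigma$ is finite. Therefore $\langle\Sigma\rangle$ is finite.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a uniformly locally finite metric space and $n\geq0$. The following are equivalent:
\begin{description}
\item{(i)} $\asdim X\leq n$;
\item{(ii)} there are a countable group $\Gamma=N\rtimes\Z^n$, with $N$ locally finite, and a partial action of $\Gamma$ with locally finite stabilizers which induces the coarse structure of $X$.
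\end{description}
If $X$ is a connected graph, then $\Gamma$ can be chosen to be finitely generated.
\end{thm}
\begin{proof}
Assume (i), and let $h\colon X\to\Z^n$ be a light controlled map, as in Lemma \ref{lightmap}.

For each integer $r\geq1$, consider the graph on $X$ which joins distinct points at distance at most $r$. It has bounded degree, so its edges can be partitioned into finitely many matchings. Each matching defines an involution of $X$ of bounded displacement. Let $\mathcal{T}_r$ be the finite set of these involutions. Put $\mathcal{T}:=\mathcal{T}_1$ if $X$ is a connected graph, and $\mathcal{T}:=\bigcup_r\mathcal{T}_r$ otherwise. Define
$$\Gamma:=\langle t_v,\sigma_\tau:v\in\Z^n,\ \tau\in\mathcal{T}\rangle,\qquad N:=\langle\sigma_{\tau,v}:v\in\Z^n,\ \tau\in\mathcal{T}\rangle.$$
The group $\Gamma$ is countable, and it is finitely generated if $\mathcal{T}$ is finite. By \eqref{conj}, $N$ is a normal subgroup of $\Gamma$. It does not change the second coordinate, so $\Gamma=N\rtimes\Z^n$. By Lemma \ref{finite}, $N$ is locally finite. The stabilizer of any point of $Y$ is contained in $N$, hence is locally finite too.

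Identify $X$ with the subset $\{(x,h(x)):x\in X\}$ of $Y$, and let $\theta$ be the restricted partial action. Every generator of $\Gamma$ moves the first coordinate by a bounded amount, so condition (a) of Definition \ref{induce} holds. Given $\tau\in\mathcal{T}$ and $x\in X$, the element
\begin{equation}\label{move}
t_{h(\tau x)-\ell_\tau(x)}\;\sigma_\tau\;t_{\ell_\tau(x)-h(x)}
\end{equation}
sends $(x,h(x))$ to $(\tau x,h(\tau x))$. Since $h$ is controlled, only finitely many such elements occur for each $\tau$. This gives (b), and proves (ii).

Conversely, assume (ii), and let $\pi\colon\Gamma\to\Z^n$ be the quotient map. Write $t_v$ for the element $v$ of the subgroup $\Z^n\leq\Gamma$. The stabilizers are torsion groups, so they lie in $N=\ker\pi$. Fix $o\in X$. By (b), every point of $X$ has the form $\theta_g(o)$, and we can define
$$h(\theta_g(o)):=\pi(g).$$
Then $h(\theta_g(x))=h(x)+\pi(g)$ whenever $\theta_g(x)$ is defined. By (b), $h$ is controlled.

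To see that $h$ is light, fix $k$, and let $F$ be given by (b) for $r=k$. Let $x_0,\dots,x_m$ be a $k$-path such that the vectors $v_i:=h(x_i)-h(x_0)$ have norm at most $k$. Choose $s_i\in F$ with $x_i=\theta_{s_i}(x_{i-1})$, and put $g:=s_m\cdots s_1$. Then $x_m=\theta_g(x_0)$ and
$$g=t_{v_m}\,(t_{-v_m}s_mt_{v_{m-1}})\cdots(t_{-v_1}s_1t_{v_0}).$$
The factors in parentheses lie in a finite subset of $N$ which depends only on $k$. This subset generates a finite group, so $g$ lies in a finite subset of $\Gamma$ which depends only on $k$. By (a), $d(x_0,x_m)$ is bounded in terms of $k$. Lemma \ref{lightmap} now gives (i).
\end{proof}

\begin{cor}\label{schreier}
Let $X$ be a connected graph of bounded degree with $\asdim X\leq n$. There are a finitely generated group $N\rtimes\Z^n$, with $N$ locally finite, a connected Schreier graph $Y$ of this group, and Lipschitz maps $\iota\colon X\to Y$ and $p\colon Y\to X$ with $p\circ\iota=\mathrm{Id}_X$. In particular, $\iota$ is a bi-Lipschitz embedding.
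\end{cor}
\begin{proof}
In the preceding proof, give $Y$ the structure of a Schreier graph with respect to the $\sigma_\tau$ and the translations by the standard basis vectors. Put $\iota(x):=(x,h(x))$ and $p(x,z):=x$. The map $p$ is $1$-Lipschitz, and $\iota$ is Lipschitz by \eqref{move}. Every point of $Y$ is a translate of a point of $\iota(X)$, so $Y$ is connected.
\end{proof}

Corollary \ref{schreier} applies to the Cayley graph of every finitely generated group of finite asymptotic dimension. Theorem \ref{main} and Proposition \ref{roe} also show that, whenever $\asdim X\leq n$, the algebra $\mathrm{C}^*_u(X)$ is a quotient of a partial crossed product of $\ell^\infty(X)$ by an elementary amenable group of Hirsch length $n$.

The construction leaves room for an amenable group acting along the fibres of a map. This gives examples of infinite asymptotic dimension, such as the wreath product $\Z\wr\mathbb{F}_2$. In the next statement, groups carry proper left-invariant metrics.

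\begin{prop}\label{ext}
Let $G$ be a countable group with an amenable normal subgroup $A$ such that $\asdim(G/A)<\infty$. Then the coarse structure of $G$ is induced by a partial action of a countable amenable group, which can be chosen to be finitely generated if $G$ is.
\end{prop}
\begin{proof}
Let $q\colon G\to G/A$ be the quotient map, and let $h\colon G/A\to\Z^n$ be light and controlled. Let $S$ be a generating set of $G$, finite if possible.

Take $s\in S\setminus A$. Partition the ordered pairs $(y,yq(s))$, $y\in G/A$, into three classes, in such a way that distinct pairs in one class have no entry in common. Each class defines an involution $\tau$ of $G$, which exchanges $x$ and $xs$ when $(q(x),q(xs))$ belongs to the class, and fixes the remaining points. This involution covers an involution of $G/A$ of bounded displacement. Define permutations $\sigma_{\tau,v}$ of $G\times\Z^n$ by \eqref{sigma}, using the map $h\circ q$. For $s\in S\cap A$, put $\rho_s(x,z):=(xs,z)$.

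Let $N$ be the group generated by all the $\sigma_{\tau,v}$ and $\rho_s$. The translations $t_v$ normalize $N$, and $\Gamma:=N\rtimes\Z^n$ is finitely generated if $S$ is finite. Restrict the action of $\Gamma$ to $\{(x,h(q(x))):x\in G\}$. Condition (a) holds as before. By \eqref{move} and the definition of $\rho_s$, right multiplication by each $s\in S$ is given piecewise by finitely many elements of $\Gamma$. Taking inverses and products, we obtain (b).

It remains to prove that $N$ is amenable. Let $\Sigma$ be a finite subset of its generators. The group $\langle\Sigma\rangle$ acts on $(G/A)\times\Z^n$, where the $\rho_s$ act trivially. By Lemma \ref{finite}, its orbits there have the form $\Omega\times\{z\}$, with $\Omega$ of uniformly bounded diameter. On $q^{-1}(\Omega)\times\{z\}$, the group $\langle\Sigma\rangle$ commutes with left multiplication by $A$, which is a free action with $|\Omega|$ orbits. Hence $\langle\Sigma\rangle$ acts on this set through a subgroup of $A^\Omega\rtimes\Sym(\Omega)$, an amenable group.

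On $q^{-1}(\Omega)\times\{z\}$, each element of $\Sigma$ acts by $x\mapsto x\,w(q(x))$, where $w$ is a function from $\Omega$ to a fixed finite subset of $G$. After a left translation by an element of $G$, we may assume that $\Omega$ contains the identity. There are then only finitely many possibilities for $\Omega$ and the functions $w$. Thus only finitely many actions of $\langle\Sigma\rangle$ occur, up to isomorphism, and together they are faithful. It follows that $\langle\Sigma\rangle$ embeds into a finite product of amenable groups. Therefore $N$ and $\Gamma$ are amenable.
\end{proof}

\section{The stabilizers cannot be finite}\label{stab}

The graph of this section contains every permutation of $m$ letters, drawn with paths of length about $j$. We let $j$ tend to infinity, which keeps the dimension small. We let it do so more slowly than $\log m$, which leaves too little room to record the permutation in the labels of the edges.

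For $j\geq2$, put $m_j:=j^j$. Let $T_j$ be the following tree. Start with a path of length $2m_jj$ issuing from a root $o$. At each of its vertices at distance $j,2j,\dots,2m_jj$ from $o$, attach a path of length $j$. Denote the free ends of the attached paths by $u_1,\dots,u_{m_j},v_1,\dots,v_{m_j}$. The tree $T_j$ has $4m_jj$ edges.

For $\alpha\in\Sym(m_j)$, let $Y_\alpha$ be the graph obtained from $T_j$ by adding the edges $\{u_i,v_{\alpha(i)}\}$. We call $Y_\alpha$ a \emph{block of level $j$}. List all blocks in order of increasing level, and attach them by their roots to a ray, so that the root of a block of level $j$ lies at distance $j$ beyond the previous root (or beyond the initial vertex, for the first block). Call the resulting graph $X$. It is connected and has degree at most $3$.

\begin{lem}\label{geom}
The graph $X$ has asymptotic dimension $1$. For all sufficiently large $r$, every ball of radius $r$ in $X$ has at most $\exp(2\sqrt{r\log r})$ vertices.
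\end{lem}
\begin{proof}
Fix an integer $r\geq1$. Let $B$ be the union of the blocks of level less than $10r$ and the segment of the ray which ends at the last of their roots. The set $B$ is finite. After contracting it to a point, the vertices of degree other than $2$ cut the graph into paths of length at least $10r$. Hence we can find a set $P$, containing this point and all vertices of degree $3$, which cuts the contracted graph into paths of length between $10r$ and $20r$.

Let $U_0\subset X$ be the $2r$-neighbourhood of the preimage of $P$, and put $U_1:=X\setminus U_0$. An $r$-path in $U_0$ stays within distance $2r$ of $B$ or of a single point of $P$. An $r$-path in $U_1$ stays inside one of the paths of length at most $20r$. Thus $\asdim X\leq1$, and equality holds because $X$ is an infinite connected graph.

Now let $r\geq2$, and consider a ball of radius $r$ in a block of level $j$. A geodesic of length at most $r$ passes through at most $r/j+1$ vertices of degree $3$. Hence the ball has at most $7r\cdot2^{r/j}$ vertices. If $j\geq r$, this is at most $14r$. If $j<r$, we also use that the block has at most $5j^{j+1}$ vertices, and obtain the bound
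$$7r\min\{e^{r/j},e^{j\log j}\}\leq7re^{\sqrt{r\log j}}\leq7re^{\sqrt{r\log r}}.$$
A ball of radius $r$ in $X$ contains at most $2r+1$ vertices of the ray and meets at most $2r+1$ blocks. Its intersection with each block lies in a ball of radius $r$ of that block. The growth estimate follows.
\end{proof}

The counting in the next proof is of the same type as that in \cite{bgtt}.

\begin{thm}\label{counter}
Let $\theta$ be a partial action of a group $\Gamma$ on the graph $X$ constructed above. Suppose that there is a finite set $S\subset\Gamma$ such that, for all adjacent vertices $x$ and $y$, one has $y=\theta_s(x)$ for some $s\in S$. Then every stabilizer of $\theta$ is infinite.
\end{thm}
\begin{proof}
Since $X$ is connected, all stabilizers are conjugate. Suppose that they have finite order $b$. Fix $j$, and write $m:=m_j$.

Let $\alpha\in\Sym(m)$, and consider the block $Y_\alpha$, with root $o$. Direct the edges of $T_j$ away from $o$, and direct each remaining edge from $u_i$ to $v_{\alpha(i)}$. Label every edge by an element $s\in S$ such that $\theta_s$ sends its initial vertex to its terminal vertex. Let $s_i$ be the label of the edge which leaves $u_i$. Multiplying labels along the geodesics of $T_j$, we get elements $g_i,h_i\in\Gamma$ with
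$$\theta_{g_i}(o)=u_i,\qquad\theta_{h_i}(o)=v_i.$$
Then $\theta_{s_ig_i}(o)=v_{\alpha(i)}$. Consequently,
\begin{equation}\label{decode}
\alpha(i)=k\iff h_k^{-1}s_ig_i\in\Stab(o).
\end{equation}

The elements $g_i$, $h_i$ and $s_i$ are determined by the labels on the fixed tree $T_j$ and the list $(s_1,\dots,s_m)$. There are at most $|S|^{4mj+m}\leq|S|^{5mj}$ possibilities for these data. Once they are given, the set
$$\{h_k^{-1}s_ig_i:1\leq i,k\leq m\}$$
has at most $m^2$ elements, and at most $b$ of them lie in $\Stab(o)$. So there are at most $(m^2+1)^b$ possibilities for its intersection with $\Stab(o)$. By \eqref{decode}, the labels and this intersection determine $\alpha$. Therefore
$$m!\leq|S|^{5mj}(m^2+1)^b.$$
Since $\log m!\geq m(\log m-1)=m(j\log j-1)$, taking logarithms and dividing by $mj$ gives
$$\log j-\frac1j\leq5\log|S|+\frac{b\log(m^2+1)}{mj}.$$
The right-hand side is bounded as $j\to\infty$, which is a contradiction.
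\end{proof}

\begin{cor}\label{nogroup}
There is no map $f$ from $X$ to a group whose fibres have uniformly bounded cardinality and for which the set $\{f(y)f(x)^{-1}:x,y\text{ adjacent}\}$ is finite. In particular, $X$ admits neither a coarse embedding nor an injective coarse map into a group. The coarse groupoid of $X$ is amenable, but it is not the transformation groupoid of a partial action.
\end{cor}
\begin{proof}
Suppose that $f\colon X\to\Gamma$ is such a map. After replacing $\Gamma$ by its product with a finite cyclic group, we may assume that $f$ is injective. The restriction of the left translation action to $f(X)$ has trivial stabilizers and satisfies the hypothesis of Theorem \ref{counter}, which is impossible.

By Lemma \ref{geom}, $X$ has property A, so its coarse groupoid is amenable (\cite{sty}). The last assertion follows from the theorem of Buss and Kranz (\cite{bk}) quoted in the introduction.
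\end{proof}

Finally, Corollary \ref{schreier} applies to $X$ with $n=1$. Combining it with Corollary \ref{nogroup}, we obtain a finitely generated (locally finite)-by-$\Z$ group with a Schreier graph which does not embed coarsely into any group.

\end{document}
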